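\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pu}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Id}{\textup{Id}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the isotropy constant of symmetric polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every symmetric convex body has isotropy constant at most $e^{-1.23}<0.2923$, which is within $1.3\%$ of the conjectured maximum $1/\sqrt{12}$. For symmetric $d$-dimensional polytopes we also obtain a bound depending on the number of vertices. The conjectured bound holds when there are at most $18d$ vertices and $d$ is large.
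\end{abstract}

\maketitle

\section{Introduction}

The cube is conjectured to have the largest isotropy constant (the definition is recalled below) among symmetric convex bodies, that is,
$$L_K\le 1/\sqrt{12}=0.28867\ldots\qquad\text{whenever } K=-K.$$
We study this question for symmetric polytopes. Up to linear maps, those with $2n$ vertices are orthogonal projections of $B_1^n$, the unit ball of $\ell_1^n$.\medskip

M.~Junge \cite{J} bounded their isotropy constant by $C\log n$. D.~Alonso-Guti\'errez, J.~Bastero, J.~Bernu\'es and P.~Wolff \cite{ABBW} proved that $L_K\le C\sqrt{n/d}$ for every $d$-dimensional polytope with $n$ vertices. Both estimates were superseded when B.~Klartag and J.~Lehec \cite{KL}, building on Q.~Guan \cite{G}, proved that $L_K\le C$ for all convex bodies. A preprint of OpenAI \cite{O} then identified the simplices as the maximizers. This gives $L_K<1/e$, and the constant is optimal if no symmetry is assumed.\medskip

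In the symmetric case the best estimates we know of are due to C.~Kipp and E.~Milman \cite{KM}. They prove $L_K\le e^{-c}$ with $c\approx1.07044$, so that $L_K<0.3429$. In their concluding remarks they announce, without the details, that computer-assisted optimization raises $c$ to about $1.22825$, for which $e^{-c}\approx0.2928$. The cube corresponds to $c=\frac12\log12=1.24245\ldots$\medskip

Our main results (Corollary~\ref{bodies} and Theorem~\ref{polytopes}) are as follows. Every symmetric convex body $K\subset\R^d$ satisfies
$$L_K\le e^{-1.23}<0.2923.$$
If $K$ is a symmetric polytope with $2n$ vertices, then also
$$L_K\le(2d)^{\frac1{2d}}\exp\Big(-1.23-\frac1{96\,(2+\log\frac nd)}\Big),$$
and
$$L_K<\frac1{\sqrt{12}}\qquad\text{if } n\le9d\ \text{ and }\ d\ge10^5.$$
The first estimate is only slightly better than the one announced in \cite{KM}, but all the arithmetic in its proof can be checked with a pocket calculator. We do not prove the conjecture for all symmetric bodies.\medskip

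The paper is organized as follows. Section 2 reduces the problem to one about measures on the half-line (Proposition~\ref{reduction}). Transport from the Gaussian measure, the treatment of divided differences and the choice of a position by a degree argument come from \cite{O}. The way in which evenness is used comes from \cite{KM}, where the optimization over test functions is also proposed. We add two ingredients. One is to apply Hadamard's inequality in an eigenbasis of the mean Jacobian, so that this matrix need not be compared with a multiple of the identity. The other is to keep the term containing the Hessian of the potential and to bound it from below through the Fisher information.\medskip

In Section 3 we treat the problem on the half-line with explicit functions and obtain an entropy bound for even log-concave measures (Theorem~\ref{entropy}). Section 4 estimates the Fisher information in terms of the number of vertices and proves the results on polytopes. The last section explains what separates these results from the conjecture.\medskip

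For a log-concave probability measure $\mu=e^{-V}dx$ on $\R^d$, let $h(\mu)=\int V\,d\mu$ be its entropy and $\Cov(\mu)$ its covariance matrix, and put
$$\cH(\mu)=\frac1d\Big(h(\mu)-\frac12\log\det\Cov(\mu)\Big).$$
The \emph{isotropy constant} of a convex body $K$, with uniform probability measure $\mu_K$, is
$$L_K=\frac{(\det\Cov(\mu_K))^{1/2d}}{\Vol_d(K)^{1/d}}=e^{-\cH(\mu_K)}.$$
We call $\mu$ \emph{regular} if $V$ is smooth and $\alpha\,\Id\preceq D^2V\preceq\beta\,\Id$ for some $\alpha,\beta>0$. If $\mu$ is regular, or if $V$ is Lipschitz on $\R^d$, we write
$$\cI(\mu)=\int\nabla V\otimes\nabla V\,d\mu,\qquad
\cS(\mu)=\frac{e^{2h(\mu)/d}}{2\pi e}\,(\det\cI(\mu))^{1/d}.$$
Thus $\cI(\mu)$ is the Fisher information matrix. Both $\cH$ and $\cS$ are affine invariants. The symbol $|\cdot|$ stands for the Euclidean norm of a vector, a matrix or a tensor, and $a_+=\max\{a,0\}$.

\section{Transport of the Gaussian measure}

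In this section $\mu=e^{-V}dx$ is even and regular, $\gamma$ is the standard Gaussian measure on $\R^d$, and $\E$ is the integral with respect to $\gamma$.\medskip

Let $T=\nabla\varphi$ be the Brenier map \cite{B}, the unique gradient of a convex function that pushes $\gamma$ forward to $\mu$, and let $H=D^2\varphi$. By uniqueness $T$ is odd and $H$ is even. The map $T$ is smooth \cite{CF}, and Caffarelli's contraction theorem \cite{C}, applied to $T$ and $T^{-1}$, gives
\begin{equation}\label{caff}
\beta^{-1/2}\,\Id\preceq H\preceq\alpha^{-1/2}\,\Id.
\end{equation}
The change of variables formula and its integral read
\begin{gather}
\log\det H=V(T)-\tfrac12|x|^2-\tfrac d2\log2\pi,\label{MA}\\
h(\mu)=\tfrac d2\log(2\pi e)+\E\log\det H.\label{ent}
\end{gather}

We call a $C^1$ function $F\colon(0,\infty)\to\R$ \emph{admissible} if it is affine for large $\lambda$, the function $\lambda F'(\lambda)$ is nondecreasing, and $\theta_F:=\lim_{\lambda\to0}\lambda F'(\lambda)>0$. We then put
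$$w_F(\lambda)=\frac1\lambda\int_0^\lambda\big(sF'(s)\big)^2ds\ \ge\ \theta_F^2.$$
For a probability measure $\nu$ on $(0,\infty)$ let
$$D(\nu)=\frac12\log\Big(\frac23\Big(\int\lambda\,d\nu\Big)^2+\frac13\int\lambda^2d\nu\Big)-\int\log\lambda\,d\nu.$$

\begin{proposition}\label{reduction}
Let $F$ be admissible. There are compactly supported probability measures $\nu_1,\dots,\nu_d$ on $(0,\infty)$ such that
\begin{enumerate}
\item[(a)] $\int F\,d\nu_i=0$ for every $i$,
\item[(b)] $\frac1d\sum_i\int(2F^2-w_F)\,d\nu_i\le-\theta_F^2/\cS(\mu)$,
\item[(c)] $\cH(\mu)\ge\frac12\log(2\pi e)-\frac1d\sum_iD(\nu_i)$.
\end{enumerate}
\end{proposition}

The proof needs three lemmas. Functions of symmetric matrices are defined by spectral calculus, and we write $R=H\,D^2V(T)\,H\succeq0$. The first lemma follows the energy computation of \cite{O}.

\begin{lemma}\label{energy}
If $F$ is admissible, then
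$$\E|\nabla F(H)|^2+\theta_F^2\,\E\tr R\le\E\tr w_F(H).$$
\end{lemma}

\begin{proof}
Differentiate (\ref{MA}) and use the symmetry of $D^3\varphi$. This gives
\begin{equation}\label{first}
(\partial_iV)(T)=\sum_j\big((H^{-1})_{ij}x_j-\partial_j(H^{-1})_{ij}\big).
\end{equation}
Hence the operator $\cL u=\tr(H^{-1}D^2u)-\langle\nabla V(T),\nabla u\rangle$ satisfies
\begin{equation}\label{parts}
\E\,v\,\cL u=-\E\langle H^{-1}\nabla u,\nabla v\rangle
\end{equation}
for smooth $u$ and compactly supported $v\in C^1$. Differentiating (\ref{MA}) twice gives
\begin{equation}\label{second}
\cL H=R+Q-\Id,\qquad Q_{ij}=\tr\big(H^{-1}(\partial_iH)H^{-1}(\partial_jH)\big).
\end{equation}
By (\ref{caff}), $\tr Q$ and $|\nabla H|^2$ are comparable up to constants depending on $\mu$. Testing the trace of (\ref{second}) against $\eta^2$, where $0\le\eta\le1$ is a cutoff function, we get
$$\E\,\eta^2\tr Q\le d+C_\mu\,\E\,\eta|\nabla\eta|(\tr Q)^{1/2}.$$
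Letting $\eta\to1$ and $\nabla\eta\to0$ shows that $\E|\nabla H|^2<\infty$. Since $R$ is bounded, cutoffs can be removed in the same way in the next computation.

Put $w=w_F$ and $f(\lambda)=\lambda w(\lambda)$. The function $f$ is convex, because $f'=(\lambda F')^2$. At a given point use an orthonormal eigenbasis of $H$, with eigenvalues $\lambda_i$, and let $\varphi_{ijk}$ be the coordinates of $D^3\varphi$ in it. For $g\in C^1$ we have $(\partial_kg(H))_{ij}=g[\lambda_i,\lambda_j]\varphi_{ijk}$, where $g[\cdot,\cdot]$ is the divided difference \cite[Theorem V.3.3]{Bh}. Multiply (\ref{second}) by $w(H)$, take the trace and apply (\ref{parts}):
\[\begin{split}
\E\tr w(H)-\E\tr(w(H)R)
&=\E\sum_{i,j,k}\varphi_{ijk}^2\Big(\frac{w(\lambda_i)}{\lambda_j\lambda_k}+\frac{w[\lambda_i,\lambda_j]}{\lambda_k}\Big)\\
&=\E\sum_{i,j,k}W_{ijk}\,\lambda_i\,f[\lambda_i,\lambda_j].
\end{split}\]
Here $W_{ijk}=\varphi_{ijk}^2/(\lambda_i\lambda_j\lambda_k)$ is symmetric in its three indices. By this symmetry and the convexity of $f$,
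\[
\sum W_{ijk}(\lambda_i-\lambda_k)f[\lambda_i,\lambda_j]
=\frac12\sum W_{ijk}(\lambda_i-\lambda_k)\big(f[\lambda_i,\lambda_j]-f[\lambda_k,\lambda_j]\big)\ge0.
\]
The Cauchy--Schwarz inequality for $F'(s)=sF'(s)\cdot s^{-1}$ gives $F[a,b]^2\le f[a,b]/(ab)$. Therefore
$$\sum W_{ijk}\lambda_if[\lambda_i,\lambda_j]\ge\sum\varphi_{ijk}^2\frac{f[\lambda_i,\lambda_j]}{\lambda_i\lambda_j}\ge|\nabla F(H)|^2.$$
Finally, $\tr(w(H)R)\ge\theta_F^2\tr R$.
\end{proof}

An even function $u$ of mean zero has only Hermite components of degree at least two, so $2\E u^2\le\E|\nabla u|^2$. Applying this to the entries of $F(H)$, we obtain
\begin{equation}\label{poincare}
\E\tr(2F^2-w_F)(H)\le-\theta_F^2\,\E\tr R\qquad\text{if }\E F(H)=0.
\end{equation}

\begin{lemma}\label{fisher}
$\E\tr R\ge d/\cS(\mu)$.
\end{lemma}

\begin{proof}
Let $U=\E H^{-1}$ and $\cI=\cI(\mu)$. Integration by parts with respect to $\mu$ gives $\E D^2V(T)=\cI$. Gaussian integration by parts and (\ref{first}) give
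$$\E\big[D^2V(T)H\big]=\E\big[\nabla V(T)\otimes x\big]=U.$$
Consequently
$$0\preceq\E\big[(H-\cI^{-1}U)^tD^2V(T)(H-\cI^{-1}U)\big]=\E R-U\cI^{-1}U,$$
and the arithmetic-geometric mean inequality yields
$$\E\tr R\ge d\,(\det U)^{2/d}(\det\cI)^{-1/d}.$$
By concavity, $\log\det U\ge-\E\log\det H$. Now use (\ref{ent}).
\end{proof}

The next lemma adapts the normalization argument of \cite{O}.

\begin{lemma}\label{position}
If $F$ is admissible, some invertible linear image of $\mu$ satisfies $\E F(H)=0$.
\end{lemma}

\begin{proof}
For $0\le s\le1$ let $\mu_s$ have density proportional to $e^{-(1-s)|x|^2/2-sV}$. For a symmetric matrix $A$, let $H_{s,A}$ be the Jacobian of the Brenier map onto the image of $\mu_s$ under $e^A$. Put $\Phi(s,A)=\E F(H_{s,A})$.

The map $\Phi$ is continuous. Indeed, let $(s_k,A_k)\to(s,A)$. The bounds (\ref{caff}) hold uniformly in $k$, so the Brenier maps are odd and uniformly Lipschitz. By compactness and uniqueness they converge locally uniformly to the Brenier map of the limit. Thus $H_{s_k,A_k}\to H_{s,A}$ as distributions. By Lemma~\ref{energy} and Rellich's theorem, every subsequence has a further subsequence along which $F(H_{s_k,A_k})$, and hence $H_{s_k,A_k}$, converges almost everywhere. The limit of the latter must be $H_{s,A}$, and bounded convergence applies.

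The zeros of $\Phi$ form a bounded set. Near $0$ the function $w_F$ is bounded and $F/\log\lambda\to\theta_F$. At infinity $F$ grows linearly and $w_F/F^2\to1/3$. So $2F^2-w_F\ge c(\lambda^2+|\log\lambda|)-C$ for some $c,C>0$. By (\ref{poincare}), the quantities $\E\tr H_{s,A}^2$ and $|\E\log\det H_{s,A}|$ are uniformly bounded on the zeros of $\Phi$. The Gaussian Poincar\'e inequality gives
$$\tr\big(e^A\Cov(\mu_s)e^A\big)\le\E\tr H_{s,A}^2,$$
which bounds the eigenvalues of $A$ from above. By (\ref{ent}), $\tr A+h(\mu_s)$ is bounded, so they are bounded from below as well.

Finally, $\Phi(0,A)=F(e^A)$ is a homeomorphism of the space of symmetric matrices, so its degree on a large ball is $\pm1$. By homotopy invariance of the degree, $\Phi(1,\cdot)$ has a zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduction}]
By Lemma~\ref{position} and affine invariance we may assume that $\E F(H)=0$. Let $u_1,\dots,u_d$ be an orthonormal basis of eigenvectors of the constant matrix $\E H$, and define $\nu_i$ by
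$$\int g\,d\nu_i=\E\langle g(H)u_i,u_i\rangle.$$
Then (a) holds. Since $\sum_i\int g\,d\nu_i=\E\tr g(H)$, (b) follows from (\ref{poincare}) and Lemma~\ref{fisher}.

The function $\langle T,u_i\rangle$ is odd. Its Hermite component of degree one is $\langle(\E H)u_i,x\rangle$, and all the others have degree at least three. Hence
\[\begin{split}
\E\langle T,u_i\rangle^2&\le|(\E H)u_i|^2+\tfrac13\big(\E|Hu_i|^2-|(\E H)u_i|^2\big)\\
&=\frac23\Big(\int\lambda\,d\nu_i\Big)^2+\frac13\int\lambda^2d\nu_i,
\end{split}\]
where the equality uses that $u_i$ is an eigenvector. Hadamard's inequality $\det\Cov(\mu)\le\prod_i\E\langle T,u_i\rangle^2$ and (\ref{ent}) give (c).
\end{proof}

\section{Even log-concave measures and symmetric bodies}

The aim of this section is the following estimate.

\begin{theorem}\label{entropy}
Every even log-concave probability measure $\mu=e^{-V}dx$ on $\R^d$ satisfies $\cH(\mu)\ge1.23$. If $\mu$ is regular or $V$ is Lipschitz, then
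$$\cH(\mu)\ge\max\Big\{1.23+\frac1{64\,\cS(\mu)},\ \ 1.2249+\frac{0.0789}{\cS(\mu)}\Big\}.$$
\end{theorem}

Terminating decimals are exact numbers. Let $\lambda_*=(6/5)^3$. From now on $F$ is the function given on $(0,\lambda_*]$ by
$$F(\lambda)=\tfrac18\log\lambda+0.814\,(\lambda^{1/3}-1)+0.122\,(\lambda-1)+0.039\,(\lambda^{4/3}-1)$$
and continued beyond $\lambda_*$ by its tangent line. It is admissible with $\theta_F=1/8$, and
\begin{equation}\label{values}
F'(1)=\frac{1.711}3,\qquad F(\lambda_*)=0.3618569\ldots,\qquad\lambda_*F'(\lambda_*)=0.7692432.
\end{equation}
On $(0,\lambda_*)$ we have $F''<0<F'''$, since in both derivatives the term coming from $\lambda^{1/3}$ dominates the one coming from $\lambda^{4/3}$. In particular $F$ is concave. Write $w=w_F$ and define
\begin{align*}
\Psi_0(\lambda)&=-\log\lambda+0.8547\,(\lambda-1)+0.135\,(\lambda-1)^2-0.18005,\\
\Theta(\lambda)&=(\lambda-1)^2-7\big(\lambda-1-F(\lambda)/F'(1)\big),\\
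\Psi&=\Psi_0+\tfrac1{200}\Theta_+.
\end{align*}
By (\ref{values}), $\Theta(\lambda_*)<-0.12$ and $\Theta'(\lambda_*)<0$. Moreover $\Theta(1)=\Theta'(1)=0$ and $\Theta'''>0$ on $(0,\lambda_*)$, so $\Theta/(\lambda-1)^2$ increases on that interval. It follows that
\begin{equation}\label{theta}
\Theta\le0\ \text{ on }(0,\lambda_*],\qquad\Theta(\lambda_*+u)\le u^2-0.12\ \text{ for }u\ge0.
\end{equation}

\begin{lemma}\label{moments}
Let $\nu$ be a compactly supported probability measure on $(0,\infty)$ with $\int F\,d\nu\ge0$. Then $D(\nu)\le0.18889+\int\Psi\,d\nu$.
\end{lemma}

\begin{proof}
Put $x=\int(\lambda-1)\,d\nu$ and $v=\int(\lambda-1)^2d\nu\ge x^2$. As $F$ is concave and increasing with $F(1)=0$, we have $x\ge0$. Also $\int\Theta_+d\nu\ge(v-7x)_+$. With $Y=1+2x+\frac23x^2+\frac13v$, it is therefore enough to prove that
$$G:=\tfrac12\log Y-0.8547x-0.135v-\tfrac1{200}(v-7x)_+\le0.00884.$$
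For every $b>0$ we have $\frac12\log Y\le3bY-\frac12-\frac12\log(6b)$.

If $x\le0.048$, the choice $b=0.14$ gives
$$G\le0.00718+0.0203x+0.28x^2\le0.0088.$$
If $0.048\le x\le1/9$, the choice $b=0.135$ gives
$$G\le0.010361-0.0447x+0.27x^2,$$
and this convex function is less than $0.00884$ at both endpoints.

If $x\ge1/9$, then $Y\ge(1+x)^2\ge1/0.81$, so $G$ is nonincreasing in $v\ge x^2$. Thus $G\le\log(1+x)-0.8547x-0.135x^2$. At $x=1/8$ this function is less than $0.008837$ and its derivative lies in $(0,0.00044)$. Its second derivative is everywhere below $-0.27$. So its maximum is at most $0.008837+0.00044^2/0.54<0.00884$.
\end{proof}

\begin{lemma}\label{pointwise}
$2F^2-w\ge\Psi$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\Xi=2F^2-w-\Psi_0$. Assume first that $\lambda\le\lambda_*$. By (\ref{theta}) we must show that $\Xi\ge0$. Put $t=\lambda^{1/3}$ and $y=1-t\in[-\frac15,1)$. Then $\log\lambda=-3\sum_{k\ge1}y^k/k$ and
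$$-F=\frac38\sum_{k\ge1}\frac{y^k}k+1.336y-0.6y^2+0.278y^3-0.039y^4.$$
The function $w$ is the polynomial obtained from
$$(\lambda F')^2=\big(\tfrac18+\tfrac{0.814}3\,t+0.122\,t^3+0.052\,t^4\big)^2$$
by multiplying the coefficient of $t^j$ by $3/(3+j)$. To seven decimal places, its coefficients for $j=0,\dots,8$ are
\begin{gather*}
0.015625,\quad0.050875,\quad0.0441731,\quad0.01525,\quad0.0339451,\\
0.010582,\quad0.0049613,\quad0.0038064,\quad0.0007375.
\end{gather*}
Multiplying out, we get $\Xi=\sum_{k\ge0}c_ky^k$ with rational $c_k$. The first values, with an error less than $0.1$, are
\begin{gather*}
\begin{array}{c|ccccc}
k&0&1&2&3&4\\\hline
10^5c_k&9.5&7.4&152.5&-785.1&-2267.6
\end{array}\\[1ex]
\begin{array}{c|cccc}
k&5&6&7&8\\\hline
10^5c_k&8134.1&6052.6&-2660.8&1467.6
\end{array}
\end{gather*}
For $k\ge9$ only the terms containing a logarithm contribute, and
\begin{gather*}
kc_k=\frac9{16}\sum_{j=1}^{k-1}\frac1j-1.5375+\frac32r_k,\\
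r_k=\frac{1.336}{k-1}-\frac{1.2}{k-2}+\frac{0.834}{k-3}-\frac{0.156}{k-4}\in\Big[\frac1{2(k-1)},\frac13\Big].
\end{gather*}
The harmonic sum exceeds $2.71$ for $k=9$ and $2.82$ for $k\ge10$, and it is at most $k-1$. Hence $0\le c_k\le1$ for all $k\ge9$.

If $-\frac15\le y\le0$, we discard the nonnegative terms of degrees $2,3,6,7,8$ and find
$$10^5\,\Xi\ge9.4-\frac{7.5}5-\frac{2268}{5^4}-\frac{8135}{5^5}-10^5\sum_{k\ge9}5^{-k}>0.$$
If $0\le y<1$, then $\sum_{k\ge6}c_ky^k\ge0$. With $z=3y$,
\[\begin{split}
10^5\,\Xi&\ge9+2z+16z^2-30z^3-28z^4+33z^5\\
&=(z-1)^2(33z^3+38z^2+13z)+(4z^2-11z+9)>0.
\end{split}\]

Now let $\lambda=\lambda_*+u$ with $u\ge0$. Here $F$ is affine with slope $\sigma=F'(\lambda_*)$, and the derivative of $\lambda\Xi$ is
\begin{multline*}
g(\lambda)=2F^2+4\sigma\lambda F-\sigma^2\lambda^2+\log\lambda+1.18005\\
-0.8547(2\lambda-1)-0.135(\lambda-1)(3\lambda-1).
\end{multline*}
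From (\ref{values}) we get $g(\lambda_*)>0.00023$, $g'(\lambda_*)>-0.017$ and $g''=10\sigma^2-\lambda^{-2}-0.81>0.83$. Since $\Xi(\lambda_*)\ge0$,
$$\lambda\,\Xi\ge0.00023u-0.0085u^2+0.138u^3\ge0.05u^3.$$
So $\Xi\ge0$. If $\Theta(\lambda)>0$, then $u>1/3$ by (\ref{theta}). In that case $\lambda<7u$, and $\Xi\ge u^2/140\ge\Theta/200$.
\end{proof}

The second bound in Theorem~\ref{entropy} requires a function with a larger value of $\theta_F$. Let $\vartheta=\frac18F'(\frac18)=\frac{67}{240}$, and put
$$F_1(\lambda)=\sqrt{\tfrac{76}{75}}\cdot\begin{cases}F(\frac18)+\vartheta\log(8\lambda),&\lambda\le\frac18,\\F(\lambda),&\lambda\ge\frac18.\end{cases}$$
This function is admissible, and $\theta_{F_1}^2=\frac{76}{75}\vartheta^2>0.0789$. Since $F$ is a convex function of $\log\lambda$, we have $F_1\le\sqrt{76/75}\,F$.

\begin{lemma}\label{pointwise2}
$2F_1^2-w_{F_1}\ge\Psi-0.00514$ on $(0,\infty)$.
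\end{lemma}

\begin{proof}
We use the values
$$F(\tfrac18)=-0.810242\ldots,\qquad w(\tfrac18)=0.056574\ldots,\qquad\Psi_0(\tfrac18)=1.254888\ldots$$
For $\lambda\ge\frac18$ we have $w_{F_1}=\frac{76}{75}\big(w+(\vartheta^2-w(\frac18))/(8\lambda)\big)$. So Lemma~\ref{pointwise} gives
$$2F_1^2-w_{F_1}\ge\Psi+\frac{k(\lambda)}{75},\qquad k(\lambda)=\Psi_0(\lambda)-\frac{0.203}\lambda.$$
The polynomial $\lambda^2k'=0.27\lambda^3+0.5847\lambda^2-\lambda+0.203$ is convex on $(0,\infty)$. It passes from negative to positive values in $(0.93,0.94)$, so the only local minimum of $k$ lies in this interval. There $|k'|<0.005$, and $k(0.935)>-0.38495$. Also $k(\frac18)>-0.37$. Hence $k\ge-0.385>-75\cdot0.00514$ on $[\frac18,\infty)$.

For $\lambda=e^{-u}/8$ with $u\ge0$ we have
\begin{align*}
2F_1^2-w_{F_1}&\ge1.2515+0.916u+0.157u^2,\\
\Psi=\Psi_0&\le1.2549+u-\tfrac{0.5847}8(1-e^{-u})\le1.2549+0.927u+0.037u^2.
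\end{align*}
The difference is at least $-0.0034-0.011u+0.12u^2>-0.004$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{entropy}]
Suppose that $\mu$ is regular, and apply Proposition~\ref{reduction} to $F$. By Lemmas~\ref{moments} and~\ref{pointwise},
$$\cH(\mu)\ge\tfrac12\log(2\pi e)-0.18889+\frac1{64\,\cS(\mu)}.$$
Next apply it to $F_1$. The resulting measures satisfy $\int F\,d\nu_i\ge0$, so Lemmas~\ref{moments} and~\ref{pointwise2} give
$$\cH(\mu)\ge\tfrac12\log(2\pi e)-0.19403+\frac{0.0789}{\cS(\mu)}.$$
As $\frac12\log(2\pi e)>1.41893$, the regular case is proved.

If $V$ is Lipschitz, let $V_\delta=V*\gamma_\delta+\delta|x|^2/2$, where $\gamma_\delta$ is the centered Gaussian density with covariance $\delta\,\Id$. The probability measures proportional to $e^{-V_\delta}$ are even and regular. As $\delta\to0$, we have $V_\delta\to V$ pointwise and $\nabla V_\delta\to\nabla V$ almost everywhere. Moreover $e^{-V_\delta}\le e^{-V}\le Ce^{-c|x|}$, while $|V_\delta|$ and $|\nabla V_\delta|^2$ are at most $C(1+|x|^2)$ for $\delta\le1$. By dominated convergence $h$, $\Cov$ and $\cI$ converge, and both inequalities pass to the limit.

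A general $V$ is almost everywhere the increasing limit of the even convex Lipschitz functions $V_k(x)=\inf_y\{V(y)+k|x-y|\}$. Since $V_1(x)\ge c|x|-C$, the entropies and covariances of the associated probability measures converge to those of $\mu$. Hence $\cH(\mu)\ge1.23$.
\end{proof}

Taking $\mu=\mu_K$ we obtain

\begin{corollary}\label{bodies}
Every symmetric convex body $K\subset\R^d$ satisfies
$$L_K\le e^{-1.23}<\frac{1.013}{\sqrt{12}}.$$
\end{corollary}

\section{Projections of the $\ell_1^n$-ball}

In this section $K=\textup{conv}\{\pm v_1,\dots,\pm v_n\}\subset\R^d$ has non-empty interior. To use the terms involving $\cS$ we replace $\mu_K$ by the measure
$$\mu=\frac{e^{-\|x\|_K}}{d!\,\Vol_d(K)}\,dx,$$
whose potential is Lipschitz. Integration over the level sets of the norm gives $h(\mu)=d+\log(d!\Vol_d(K))$ and $\Cov(\mu)=(d+1)(d+2)\Cov(\mu_K)$. Therefore
\begin{equation}\label{rho}
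L_K=\rho_d\,e^{-\cH(\mu)},\qquad\rho_d=\frac{e\,(d!)^{1/d}}{\sqrt{(d+1)(d+2)}}\le(2d)^{\frac1{2d}}.
\end{equation}
The last inequality follows from $d!\le e\sqrt d\,(d/e)^d$ and $(1+\frac1d)^d(1+\frac2d)^d\ge6$.

Let $g$ be a standard Gaussian variable and $\Lambda(s)=-\log\Pu\{|g|>s\}$ for $s\ge0$. The function $\Lambda$ is increasing and convex, and $\Lambda(s)\ge s^2/2$. Define $\tau>0$ by
$$\Lambda(\tau)=2+\log\frac nd.$$
The next lemma is a relative, with explicit constants, of the volume estimates of Carl--Pajor \cite{CP} and Gluskin \cite{Gl}. See also \cite{BBN} for the surface area of polytopes with few vertices.

\begin{lemma}\label{vertices}
$\displaystyle\cS(\mu)\le\frac{16}{15}\cdot\frac{e^{2\cH(\mu)}}{2\pi e}\,\tau^2$.
\end{lemma}

\begin{proof}
After a linear map we may assume that $\cI(\mu)=\Id$. The claim then becomes $(\det\Cov(\mu))^{1/d}\le\frac{16}{15}\tau^2$. The gradient of $\|\cdot\|_K$ takes its values in the polar body of $K$, so
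$$|v_i|^2=\int\big\langle\nabla\|x\|_K,v_i\big\rangle^2d\mu\le1.$$

Let $m(\mu)$ be the supremum of $\frac1d\E\langle X,Z\rangle$ over all couplings of $X\sim\mu$ and $Z\sim\gamma$. We first show that $m(\mu)\le\tau$. Triangulate the boundary of $K$ without adding vertices. The cones over the simplices tile $\R^d$. Conditionally on lying in one of them, $X$ is a combination of its $d$ generators with independent standard exponential coefficients. Thus $X=\sum_i\pm Y_iv_i$, with random signs, where
$$Y_i\ge0,\qquad\sum_i\E Y_i=d,\qquad\sum_i\E Y_i^2=2d.$$
Put $g_i=\langle Z,v_i/|v_i|\rangle$, so that $\langle X,Z\rangle\le\sum_iY_i|g_i|$. Each $\zeta_i=\Lambda(|g_i|)$ is a standard exponential variable. With $\ell=\log(n/d)$ we have
$$Y_i\zeta_i\le\ell\,Y_i+\tfrac12Y_i^2+\tfrac12(\zeta_i-\ell)_+^2.$$
By Jensen's inequality,
$$\Lambda\Big(\frac1d\sum_i\E\,Y_i|g_i|\Big)\le\frac1d\sum_i\E\,Y_i\zeta_i\le\ell+1+\frac nd\,e^{-\ell}=\Lambda(\tau),$$
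and $m(\mu)\le\tau$ follows.

Kipp and Milman \cite[Lemma 2.1 and Section 4.1]{KM} prove the following. If the law $\mu'$ of $X'$ is even and regular, there are a positive definite matrix $A$ and a coupling with $Z\sim\gamma$ such that $\E[AX'\otimes Z]=\Id$ and $\E|AX'|^2\le\frac{16}{15}d$. Two applications of the arithmetic-geometric mean inequality give
$$(\det\Cov(\mu'))^{1/d}\le\frac{16}{15}\Big(\frac{\tr A^{-1}}d\Big)^2\le\frac{16}{15}\,m(\mu')^2.$$
The regular approximations of $\mu$ in the proof of Theorem~\ref{entropy} converge to $\mu$ in the quadratic Wasserstein distance, for which $m$ and $\Cov$ are continuous. So $(\det\Cov(\mu))^{1/d}\le\frac{16}{15}m(\mu)^2\le\frac{16}{15}\tau^2$.
\end{proof}

\begin{theorem}\label{polytopes}
Let $K$ be a $d$-dimensional symmetric polytope with at most $2n$ vertices, for instance a $d$-dimensional projection of $B_1^n$. Then
$$L_K\le(2d)^{\frac1{2d}}\exp\Big(-1.23-\frac1{96\,(2+\log\frac nd)}\Big).$$
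If $n\le9d$, then $L_K\le(2d)^{\frac1{2d}}e^{-1.24255}$. In particular, $L_K<1/\sqrt{12}$ whenever $n\le9d$ and $d\ge10^5$.
\end{theorem}

\begin{proof}
Note that $1.23+\frac1{192}<1.24255$. So if $\cH(\mu)\ge1.24255$, the first two estimates follow from (\ref{rho}).

Suppose that $\cH(\mu)<1.24255$. Then Lemma~\ref{vertices} gives
$$\cS(\mu)\le\tfrac34\,\tau^2\le\tfrac32\Big(2+\log\frac nd\Big),$$
and the first estimate follows from Theorem~\ref{entropy} and (\ref{rho}). This case cannot occur when $n\le9d$. Indeed, $\Pu\{|g|>2.44\}<0.015<e^{-2}/9$, so we would have $\tau<2.44$ and $\cS(\mu)<4.466$. Theorem~\ref{entropy} would then give
$$\cH(\mu)\ge1.2249+\frac{0.0789}{4.466}>1.24255.$$

Finally, $\frac12\log12<1.24246$, and $\frac{\log(2d)}{2d}<0.00007$ for $d\ge10^5$.
\end{proof}

\section{Remarks on the conjectured bound}

\begin{remark}
No choice of admissible function in Proposition~\ref{reduction} can by itself prove the conjecture. Let $\nu$ be the law of $U^2$, where $U$ has density $3u^2$ on $[0,1]$. For an admissible $F$ put $\phi(u)=F(u^2)$. Fubini's theorem and the spectral gap of the Jacobi operator, which equals $4$ for this density, give
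$$\int w_F\,d\nu=\tfrac12\,\E\,U(1-U)\phi'(U)^2\ge2\,\textup{Var}_\nu F.$$
The same holds for the dilates of $\nu$. So one of them satisfies (a) and (b), with $\cS=\infty$. But $D$ is invariant under dilations, and $D(\nu)=\frac23+\frac12\log\frac{67}{175}>0.1866$. Hence (a)--(c) cannot give an exponent larger than $1.2324$ in Corollary~\ref{bodies}.
\end{remark}

\begin{remark}
Suppose that the last assertion of Theorem~\ref{polytopes} held with every constant $C$ in place of $9$, for $d\ge d_0(C)$. Then the whole conjecture would follow. Let $K\subset\R^k$ be a symmetric polytope. The $\ell_1$-sum of $m$ copies of $K$ has the same ratio of vertices to dimension as $K$. By (\ref{rho}) its isotropy constant is $\rho_{mk}L_K/\rho_k$, because the associated measure is a product. Since $\rho_d\to1$, letting $m\to\infty$ would give $L_K\le\rho_k/\sqrt{12}$. Applying this to the Cartesian powers of $K$ removes the factor $\rho_k$, and approximation by polytopes covers all symmetric bodies.
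\end{remark}

\end{document}
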